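\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\pp{\partial}\def\na{\nabla}\def\la{\langle}\def\ra{\rangle}
\def\R{\mathbb{R}}\def\eps{\varepsilon}\def\om{\omega}\def\vt{\vartheta}
\def\cO{\mathcal O}\def\cV{\mathcal V}\def\cK{\mathcal K}
\def\cE{\mathcal E}\def\cP{\mathcal P}\def\cN{\mathcal N}
\def\sR{\mathsf R}\def\sK{\mathsf K}\def\sM{\mathsf M}\def\sC{\mathsf C}
\def\jt{\langle t\rangle}\def\jA{\langle A\rangle}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\cof}{cof}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[The 3D magneto-thermo-elastic system]{Global small solutions to the 3D magneto-thermo-elastic system without viscosity}
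\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that small localized disturbances of an isotropic conducting elastic solid in a uniform magnetic field generate global smooth solutions in $\R^3$. There is no viscosity, the field has any nonzero strength, and no null condition is needed if the thermal expansion coefficient is not zero. Without thermal expansion, and in particular for isothermal magnetoelasticity, the result holds under the null condition of elastodynamics. The solutions decay like $t^{-1}$ in $L^\infty$ and at the optimal rate $t^{-1/4}$ in $L^2$. The system violates the Shizuta--Kawashima condition, and the field destroys most of the rotation invariance. Following an idea of J.~Wu and Y.~Wu, we differentiate the linearized system until all unknowns obey one scalar equation. This gives anisotropic kernel bounds without any computation of eigenvalues.
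\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem for an elastic solid that conducts electricity and heat and moves in a magnetic field. In Lagrangian coordinates the equations are
\begin{equation}\label{sys}
\begin{cases}
\pp_t^2u=\dv e_F,\qquad (t,x)\in\R_+\times\R^3,\\
\pp_tB+\curl(\sR j)=0,\qquad j=\curl e_B,\qquad \dv B=0,\\
T\pp_ts=\dv(\sK\na T)+j\cdot\sR j,\qquad T=e_s,
\end{cases}
\end{equation}
where
$$
e(F,B,s)=W(F,s)+\frac{|FB|^2}{2J},\qquad F=I+\na u,\qquad J=\det F,
$$
and the initial data are
$$
(u,\pp_tu,B,s)|_{t=0}=(u_0,v_0,\beta e_3+h_0,s_0),\qquad \beta\neq0.
$$
Here $u$ is the displacement, $(\na u)_{ik}=\pp_ku_i$, $s$ is the entropy, $T$ the temperature and $J^{-1}FB$ the magnetic field. The material is described by its internal energy $W$, resistivity $\sR(F,s)$ and heat conductivity $\sK(F,s)$. For $\sR=\nu J^{-1}F^TF$, \eqref{sys} is the inviscid resistive compressible magnetohydrodynamic (MHD) system with the pressure replaced by an elastic stress. See \cite{EM,Kn} for the physical background.

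We assume that $W,\sR,\sK$ are smooth near $(I,0)$ and isotropic: for all $O\in O(3)$,
\begin{equation}\label{iso}
W(OFO^T,s)=W(F,s),\qquad \sR(OFO^T,s)=O\sR(F,s)O^T,
\end{equation}
and likewise for $\sK$. The temperature, specific heat, resistivity and conductivity are positive at equilibrium. After rescaling $s$ this reads
\begin{equation}\label{pos}
W_s=T_0>0,\quad W_{ss}=1,\quad \sR=\nu I,\quad \sK=\kappa T_0I\quad\text{at }(I,0),\qquad \nu,\kappa>0.
\end{equation}
By isotropy the Hessian of $W$ at $(I,0)$ is a quadratic form in $(G,s)$ of the type
\begin{equation}\label{hess}
c_2^2|G|^2+(c_1^2-c_2^2)(\tr G)^2+(s+\gamma\tr G)^2+k_0\big((\tr G)^2-\tr G^2\big).
\end{equation}
As usual, the isothermal pressure and shear speeds are assumed to satisfy $c_1>c_2>0$. The constant $\gamma$ is a nonzero multiple of the thermal expansion coefficient.

We have three objectives: to construct global solutions near $(u,B,s)=(0,\beta e_3,0)$, to describe how the field passes dissipation to the elastic waves, and to find the resulting decay rates.

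We now fix the functional setting. Put $G=\na u$, $v=\pp_tu$, $h=B-\beta e_3$ and
$$
U=(G,v,h,s),\qquad V=(|\na|u,v,b,\vt),
$$
where
$$
b=h+\beta(\pp_3u-e_3\dv u),\qquad \vt=s+\gamma\dv u
$$
are the linearized perturbations of the field and the temperature. Clearly $|\widehat V(\xi)|\sim|\widehat U(\xi)|$. Write $x=(x_h,x_3)$, $\xi=(\xi_h,\xi_3)$, $A=|\xi|$ and $\om=\xi/A$, and define the equatorial and polar cones
$$
\cE=\{|\xi_3|\le|\xi_h|\},\qquad \cP=\{|\xi_3|>|\xi_h|\}.
$$
For $y\in\mathbb C^3$ let $y_L=(\om\cdot y)\om$ and $y_T=y-y_L$. Let $\sigma=1$ if $\gamma\ne0$, and $\sigma=|\om_h|$ if $\gamma=0$. We use the Fourier multipliers
$$
\cO(y,v,b,\vt)=\big(|\om_3|y_T+\sigma y_L,\ |\om_3|v_T+\sigma v_L,\ b,\ \vt\big),\qquad \cV=\cO+\mathbf 1_{\cP}.
$$
The first selects the part of the solution that feels the dissipation. The second selects everything except horizontally travelling shear waves. For a function $g(\xi)$ set
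$$
[g]_t=\jt^{\frac14}\|g\|_{L^2}+\jt^{\frac12}\|\cV g\|_{L^2}+\jt^{\frac34}\|A\cO g\|_{L^2}+\jt\|\cV g\|_{L^1}.
$$
Let $\Omega$ be the Lie derivative along $\pp_\varphi=x_1\pp_2-x_2\pp_1$ and let $\Lambda=(\pp_1,\pp_2,\pp_3,\Omega)$. We write
$$
f^a=\Lambda^af,\qquad |f|_k=\sum_{|a|\le k}|f^a|,\qquad \|f\|_k=\big\||f|_k\big\|_{L^2},\qquad \|f\|_{k,\infty}=\big\||f|_k\big\|_{L^\infty}.
$$
With $M=10^4$ and $\delta=10^{-3}$, which we have not tried to optimize, define
\begin{align*}
\|U\|_X&=\sup_{t\ge0}\Big\{\jt^{-\delta}\|U\|_M+\jt\|U\|_{2,\infty}+\sum_{|a|\le4}\big[\widehat{V^a}(t)\big]_t\Big\},\\
\|U_0\|_{X_0}&=\|\la x\ra^MU_0\|_{H^M},\qquad U_0=(\na u_0,v_0,h_0,s_0).
\end{align*}
Implicit constants may depend on $W,\sR,\sK$ and $\beta$.

\begin{thm}\label{th1}
Let $\beta\ne0$ and assume \eqref{iso}--\eqref{hess} with $c_1>c_2>0$. Suppose that either $\gamma\neq0$ or
\begin{equation}\label{null}
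\frac{d^3}{d\tau^3}W(I+\tau e_3\otimes e_3,0)\Big|_{\tau=0}=0.
\end{equation}
Then there is $\eps_0>0$ with the following property. For all Schwartz data $(u_0,v_0,h_0,s_0)$ with $\dv h_0=0$ and $\eps:=\|U_0\|_{X_0}\le\eps_0$, system \eqref{sys} has a unique solution $U\in C^\infty([0,\infty);\mathcal S(\R^3))$, and $\|U\|_X\lesssim\eps$. In particular,
\begin{align*}
\|U(t)\|_{W^{2,\infty}}&\lesssim\eps\jt^{-1},&\|U(t)\|_{H^4}&\lesssim\eps\jt^{-\frac14},\\
\|(\dv u,h,s)(t)\|_{L^2}&\lesssim\eps\jt^{-\frac12},&\|(j,\na T)(t)\|_{L^2}&\lesssim\eps\jt^{-\frac34}.
\end{align*}
Moreover, fix data for which $((\widehat{u_0})_T,(\widehat{v_0})_T)$ does not vanish identically on $\{\xi_3=0\}$. For all sufficiently small multiples of these data, $\|U(t)\|_{L^2}\ge c\,\eps\jt^{-1/4}$, with $c>0$ depending on the fixed data.
\end{thm}

Condition \eqref{null} is the null condition of Agemi \cite{Ag} and Sideris \cite{Si}. Without it, small solutions of pure elastodynamics can blow up \cite{Jo}. We make no claim when $\gamma=0$ and \eqref{null} fails, in which case the pressure waves along $e_3$ are undamped and genuinely nonlinear.

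For the internal energy $W(F)+s+s^2/2$ and $\sR=\sR(F)$, the first two lines of \eqref{sys} decouple from the third. Hence the theorem also covers isothermal magnetoelasticity.

\begin{cor}
Let $W(F)$ and $\sR(F)$ be isotropic, with $c_1>c_2>0$, $\nu>0$ and \eqref{null}. Then the system formed by the first two lines of \eqref{sys} has global smooth solutions, with the above decay, for small data near any nonzero uniform field.
\end{cor}

The linearization of \eqref{sys} has been studied for a long time. Algebraic decay for the Cauchy problem was obtained by Andreou and Dassios \cite{AD} in the isothermal case, and by Mu\~noz Rivera and Racke \cite{MR} with heat conduction. Perla Menzala and Zuazua \cite{PZ} treated bounded domains. The multidimensional nonlinear results that we know concern semilinear models, with a linear stress law, in bounded domains \cite{Bo,Ol}. The magnetoelastic system of \cite{HHJZ} is a different model, for an incompressible ferromagnet. To our knowledge, global existence for the quasilinear Cauchy problem with $\beta\ne0$ was open, with or without a null condition.

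The closest quasilinear results have no magnetic field. For thermoelasticity, Racke \cite{Ra} and Ponce and Racke \cite{PR} proved global existence when the quadratic terms are essentially absent, and Xu and Zhou \cite{XZ} recently treated a class of isotropic systems under a null condition. Hu and Zhao \cite{HZ} treated elastodynamics with bulk viscosity. The two standard methods for quadratic systems are unavailable here. Kawashima's theory \cite{Ka} needs the condition of \cite{SK}, which fails because shear waves with $\xi_3=0$ are undamped. The vector field method of \cite{Ag,KS,Si} needs all three rotations, and the field leaves only one.

Our starting point is the work of J.~Wu and Y.~Wu \cite{WW} on 2D viscous non-resistive MHD. They differentiate the linearized system until every unknown solves the same scalar equation, and read off anisotropic kernel bounds. They then close a bootstrap with critical $t^{-1}$ decay and a slowly growing top-order energy. We adopt this plan. For \eqref{sys} the scalar equation is
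$$
P_1\big(P_0P_1-\beta^2\Delta_h\pp_t(\pp_t^2-c_2^2\Delta)(\pp_t-\kappa\Delta)\big)\phi=0,
$$
with $P_0,P_1$ of third order in $\pp_t$. In \cite{WW} the operator splits into quadratic factors and the kernel is explicit. Ours has order nine, so we use it in another way. Any solution of a scalar constant-coefficient ODE is bounded pointwise by its local mean square, with a constant depending only on the order. This converts the dissipation inequality into the bound
$$
|\cO\cK(t,\xi)|+|\cK(t,\xi)\cO|\lesssim\Big\la\frac{A^2t}{\jA^2}\Big\ra^{-\frac12}\exp\Big(-\frac{c\min\{\xi_3^2,|\xi_h|^2\}}{\jA^2}\,t\Big)
$$
for the solution operator $\cK$, whether or not characteristic roots collide.

Two further difficulties remain. The first is anisotropy. The surviving shear waves fill a ring of radius $c_2t$, width $1$ and height $t^{1/2}$. Damping alone gives them the amplitude $t^{-1/2}$, and the missing factor $t^{-1/2}$ must come from horizontal spreading. We obtain it from $\Omega$ away from the $x_3$-axis, and from the scaling field near the axis. The second is criticality. The quadratic source has size $t^{-1}$ in $L^1_{x_3}L^2_{x_h}$, while the energy estimate tolerates no logarithmic loss. Isotropy makes the leading part of this source a gradient, which does not drive shear waves directly.

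Section \ref{s2} derives the integral representation. Sections \ref{s3} and \ref{s4} contain the pointwise and integrated bounds for its kernel. Section \ref{s5} gives the local theory and the energy estimates. Section \ref{s6} treats the nonlinear terms, and Section \ref{s7} proves Theorem \ref{th1}. Two elementary lemmas are proved in the appendix.

\section{Integral representation}\label{s2}

We first put \eqref{sys} in a form with a convex energy and separate the linear terms. We then diagonalize, write Duhamel's formula, and record two algebraic properties of the quadratic terms.

\subsection{Linearization}
Let $\tilde b=J^{-1}FB-\beta e_3$. Then
$$
\frac{|FB|^2}{2J}=\frac12J|\tilde b|^2+\beta(FB)_3-\frac12\beta^2J.
$$
The functions $(FB)_3$, $J$ and $(\tr G)^2-\tr G^2$ are null Lagrangians: when $G=\na u$ and $\dv B=0$, their $F$-gradients are divergence free and their $B$-gradients are curl free. For $Z=(G,h,s)$ we therefore set
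\begin{align*}
\Phi(Z)={}&W(I+G,s)-W(I,0)-W_F(I,0):G-T_0s\\
&-\frac{k_0}2\big((\tr G)^2-\tr G^2\big)+\frac12J|\tilde b|^2.
\end{align*}
Since $\tilde b=b+O(|Z|^2)$,
\begin{equation}\label{Phi2}
\Phi(Z)=\frac12\big(c_2^2|G|^2+(c_1^2-c_2^2)(\tr G)^2+|b|^2+\vt^2\big)+O(|Z|^3).
\end{equation}
Thus $\Phi''(0)$ is positive definite. Write $\Phi'(Z)=(\Sigma,H,\theta)$. Then $\theta=T-T_0$ and $j=\curl H$, and \eqref{sys} becomes
\begin{equation}\label{first}
\begin{aligned}
\pp_tG&=\na v,&\qquad \pp_th&=-\curl(\sR j),\\
\pp_tv&=\dv\Sigma,&\pp_ts&=\dv(T^{-1}\sK\na\theta)+N_3,
\end{aligned}
\end{equation}
where $N_3=T^{-2}\na\theta\cdot\sK\na\theta+T^{-1}j\cdot\sR j$. We abbreviate
$$
D=(j,\na\theta),\qquad \mathcal F=(\sR j,\,T^{-1}\sK\na\theta).
$$
So $\mathcal F=(\nu j,\kappa\na\theta)+O(|Z||D|)$, and $N_3$ is a quadratic form in $D$ whose coefficients are smooth in $Z$. By \eqref{Phi2}, we have $\dv b=0$ and
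\begin{equation}\label{lin}
\begin{cases}
\pp_t^2u-c_2^2\Delta u-(c_1^2-c_2^2)\na\dv u-\gamma\na\vt-\beta(\pp_3b-\na b_3)=\dv Q,\\
\pp_tb-\nu\Delta b-\beta(\pp_3v-e_3\dv v)=\curl N_1,\\
\pp_t\vt-\kappa\Delta\vt-\gamma\dv v=\dv N_2+N_3.
\end{cases}
\end{equation}
Here $Q=Q(Z)=O(|Z|^2)$ is the nonlinear part of $\Sigma$, and
$$
N_1=\nu\curl b-\sR j,\qquad N_2=T^{-1}\sK\na\theta-\kappa\na\vt.
$$
Both $N_1$ and $N_2$ have the form $\mathsf A(Z)\na Z$ with $\mathsf A(0)=0$.

All the functions and operators introduced so far are equivariant under translations and rotations about $e_3$. Hence $\Lambda$ commutes with the linear operators and obeys the Leibniz and chain rules on the nonlinear terms.

\subsection{Diagonalization}
Let $\mathbb P$ be the Leray projector, $w=\mathbb Pu$ and $d=\dv u$. Put $\Box_i=\pp_t^2-c_i^2\Delta$, $L_\nu=\pp_t-\nu\Delta$, $L_\kappa=\pp_t-\kappa\Delta$, and
\begin{gather*}
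P_0=L_\kappa\Box_1-\gamma^2\Delta\pp_t,\qquad P_1=L_\nu\Box_2-\beta^2\pp_3^2\pp_t,\\
P_2=P_0P_1-\beta^2\Delta_h\pp_t\Box_2L_\kappa.
\end{gather*}
Applying $\mathbb P$ to the first equation of \eqref{lin} gives
\begin{equation}\label{wave}
\Box_2w=\beta\pp_3b+\mathbb P\dv Q.
\end{equation}

\begin{prop}\label{diag}
If the right-hand sides of \eqref{lin} vanish, then $P_1P_2V=0$. This holds separately at each frequency $\xi\ne0$, where it is a scalar monic ODE of order nine.
\end{prop}

\begin{proof}
Let $\mathsf N=\pp_3\na\Delta^{-1}-e_3$. The homogeneous system is
\begin{align*}
\Box_1d&=\Delta(\gamma\vt-\beta b_3),& L_\kappa\vt&=\gamma\pp_td,\\
\Box_2w&=\beta\pp_3b,& L_\nu b&=\beta\pp_t(\pp_3w+\mathsf Nd).
\end{align*}
Apply to each equation the operator on the left of its neighbour in the same line. This gives
\begin{align*}
P_0d&=-\beta\Delta L_\kappa b_3,& P_0\vt&=-\beta\gamma\Delta\pp_tb_3,\\
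P_1w&=\beta^2\pp_3\pp_t\mathsf Nd,& P_1b&=\beta\pp_t\Box_2\mathsf Nd.
\end{align*}
In particular $\Delta P_1b_3=-\beta\Delta_h\pp_t\Box_2d$. Applying $P_1$ to the first line and using $\gamma\pp_td=L_\kappa\vt$, we get $P_2d=P_2\vt=0$. Applying $P_2$ to the second line then gives $P_2P_1w=P_2P_1b=0$.
\end{proof}

\subsection{Duhamel's formula}
Fix $\xi\neq0$ and, dropping hats, write $V=(y,v,z)$ with $z=(b,\vt)$ and $\om\cdot b=0$. With $'=A^{-1}\pp_t$, the homogeneous system reads
\begin{equation}\label{ode}
y'=v,\qquad v'=-\sC y+i\sM^Tz,\qquad z'=i\sM v-A(\nu b,\kappa\vt),
\end{equation}
where
$$
\sC y=c_1^2y_L+c_2^2y_T,\qquad \sM v=\big(\beta(\om_3v-(\om\cdot v)e_3),\ \gamma\,\om\cdot v\big).
$$
Let $\cK(t,\xi)$ be its solution operator. Solutions of \eqref{lin} satisfy
\begin{equation}\label{duh}
\widehat{V^a}(t)=\cK(t)\widehat{V^a}(0)+\int_0^t\cK(t-\tau)\widehat{\cN^a}(\tau)\,d\tau,
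\end{equation}
where $\cN=(0,\ \dv Q,\ \curl N_1,\ \dv N_2+N_3)$.

\subsection{The quadratic terms}
Write $Q(Z)=Q_2(Z,Z)+O(|Z|^3)$, where
$$
Q_2(Z,Z'):G''=\tfrac12\Phi'''(0)[Z,Z',(G'',0,0)].
$$
For a unit vector $n\perp e_3$ let $\mathcal S_n=\{(p\otimes n,0,0):p\perp n\}$ be the space of shear states. Let $Z_*=(e_3\otimes e_3,0,0)$.

\begin{lemma}\label{alg}
{\rm(i)} There is a constant $\alpha$ such that $\widetilde Q_2(Z,Z')=Q_2(Z,Z')-\alpha(G:G')I$ satisfies
$$
\widetilde Q_2(Z,Z')\,n=0\qquad\text{for all unit vectors }n\perp e_3\text{ and }Z,Z'\in\mathcal S_n.
$$
{\rm(ii)} If \eqref{null} holds, then $\ell(Z):=\Phi'''(0)[Z_*,Z_*,Z]$ is a linear combination of $G_{11}+G_{22}$ and $s$.
\end{lemma}

\begin{proof}
On $\mathcal S_n$ and on $\R Z_*$ we have $\tilde b=0$, so the gradient of $\frac12J|\tilde b|^2$ vanishes there. Hence only $W'''=W'''(I,0)$ contributes in (i) and (ii).

Consider $W'''[p\otimes n,p\otimes n,q\otimes n]$ with $p\perp n$. If $q\perp n$, the rotation by $\pi$ about $n$ changes the sign of all three arguments, so the expression is zero by \eqref{iso}. If $q=n$, it equals $2\alpha|p|^2$, with $\alpha$ independent of $p$ and $n$, again by \eqref{iso}. Thus $Q_2(Z,Z)n=\alpha|G|^2n$ on $\mathcal S_n$, and (i) follows by polarization.

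The functional $\ell$ depends only on $(G,s)$ and is invariant under all orthogonal maps fixing $e_3$. It is therefore a combination of $G_{11}+G_{22}$, $G_{33}$ and $s$. The coefficient of $G_{33}$ is $\ell(Z_*)$, which vanishes by \eqref{null}.
\end{proof}

\section{Fourier analysis of the kernel}\label{s3}

This section proves pointwise bounds for $\cK$. Set
$$
m=\frac{A^2}{\jA^2},\qquad \rho=\frac{\min\{\xi_3^2,|\xi_h|^2\}}{\jA^2}.
$$

\begin{prop}\label{kernel}
There is $c>0$ such that, for $i,k\in\{0,1\}$, $t\ge0$ and $\xi\neq0$,
\begin{equation}\label{K}
|\cO^i\cK(t,\xi)\cO^k|\lesssim\la mt\ra^{-\frac{i+k}2}e^{-c\rho t}.
\end{equation}
\end{prop}

In this section we use the equivalent Hermitian norm $|V|^2=\sC y\cdot\bar y+|v|^2+|z|^2$. By \eqref{ode},
\begin{equation}\label{en}
\pp_t|V|^2=-2A^2(\nu|b|^2+\kappa|\vt|^2),
\end{equation}
so $\cK(t)$ is a contraction. We need two lemmas. The first is a Kalman-type argument in the spirit of \cite{BZ}.

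\begin{lemma}\label{obs}
Every solution of \eqref{ode} satisfies $m\int_0^\infty|\cO V|^2dt\lesssim|V(0)|^2$.
\end{lemma}

\begin{proof}
We differentiate the dissipated variable $z_0=z$ repeatedly. Let
$$
z_1=i\sM v,\quad z_2=-i\sM\sC y,\quad z_3=-i\sM\sC v,\quad z_4=i\sM\sC^2y,\quad z_5=i\sM\sC^2v.
$$
Then $z_k'=z_{k+1}+O(\jA|z_0|)$ for $0\le k\le4$. Since $(\sC-c_1^2)(\sC-c_2^2)=0$, we also have $|z_5|\lesssim|z_1|+|z_3|$. For finite $t_1$ put
$$
I_k=A\int_0^{t_1}|z_k|^2dt,\qquad I_*=\frac{\jA^2}{A}|V(0)|^2,\qquad Y=I_*+I_1+\dots+I_4.
$$
By \eqref{en}, $\sup_t|V|^2+\jA^2I_0\lesssim I_*$. For $1\le k\le4$, replace one factor $z_k$ in $I_k$ by $z_{k-1}'+O(\jA|z_0|)$ and integrate by parts. We obtain
$$
I_k\lesssim I_*+I_{k-1}^{\frac12}(I_{k+1}+I_*)^{\frac12}+(I_*I_k)^{\frac12}\lesssim(I_*Y)^{\frac12}+(I_{k-1}Y)^{\frac12}.
$$
By induction $I_k\lesssim Y(I_*/Y)^{2^{-k}}$. Hence $Y\lesssim Y(I_*/Y)^{1/16}$, that is, $Y\lesssim I_*$.

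Because $c_1\ne c_2$, the vectors $\sM y_L,\sM y_T,\sM v_L,\sM v_T$ are fixed linear combinations of $z_1,\dots,z_4$. Finally,
$$
|\sM v_T|=|\beta\om_3||v_T|,\qquad |\sM v_L|^2=(\beta^2|\om_h|^2+\gamma^2)|v_L|^2\gtrsim\sigma^2|v_L|^2,
$$
and likewise for $y$. Thus $A\int_0^{t_1}|\cO V|^2dt\lesssim I_*$ for every $t_1$.
\end{proof}

The second lemma is a form of the Nikolskii inequality of Borwein and Erd\'elyi \cite{BE} for shift-invariant spaces. Its short proof is in Appendix \ref{a1}.

\begin{lemma}\label{nik}
Let $f$ solve a scalar homogeneous linear ODE of order $n$ with constant complex coefficients. Then
$$
|f(t)|^2\le\frac nt\int_0^{2t}|f(\tau)|^2d\tau\qquad\text{for all }t>0.
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{kernel}]
By Proposition \ref{diag}, Lemma \ref{nik} applies with $n=9$ to each component of $\cO V$. With Lemma \ref{obs} and $|\cK|\le1$ it gives
\begin{equation}\label{OK}
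|\cO\cK(t)|\lesssim\la mt\ra^{-\frac12}.
\end{equation}
Since $|\cO V|\ge\min\{|\om_3|,|\om_h|\}|V|$, it follows that $|\cK(t)|\lesssim(\rho t)^{-1/2}$. So $|\cK(C/\rho)|\le\frac12$ for a large constant $C$, and the semigroup property yields $|\cK(t)|\lesssim e^{-c\rho t}$.

The skew-adjoint part of the generator in \eqref{ode} couples $v$ only with $(y,z)$, and the self-adjoint part acts only on $z$. Therefore $\cK^*=\mathcal T\cK\mathcal T$, where $\mathcal T(y,v,z)=(y,-v,z)$. As $\cO$ is self-adjoint and commutes with $\mathcal T$, \eqref{OK} also holds for $\cK\cO$. Writing $\cK(t)=\cK(t/3)^3$ proves \eqref{K}.
\end{proof}

\section{Linear estimates for the operator $\cK(t)$}\label{s4}

We now integrate the bounds of the previous section. In a mixed norm such as $L^p_3L^q_h$, the norm on the right is taken first. For a function $f(\xi)$ put $\tilde f=\jA^6f$ and
\begin{align*}
\|f\|_*={}&\|A^{-1}\tilde f\|_{L^2}+\|\mathbf 1_\cE\tilde f\|_{L^\infty_3L^2_h}\\
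&+\|\mathbf 1_\cE A^{-1}\tilde f\|_{L^\infty_3L^1_h}+\|\mathbf 1_\cP\tilde f\|_{L^\infty_hL^2_3}.
\end{align*}
Direct integration shows that
\begin{equation}\label{star}
\|f\|_*\lesssim\|\jA^8f\|_{L^\infty}.
\end{equation}

\begin{prop}\label{linest}
For $t\ge0$,
$$
{\rm(i)}\quad[\cK(t)f]_t\lesssim\|f\|_*,\qquad\qquad{\rm(ii)}\quad[\cK(t)A\cO q]_t\lesssim\|\jA^6q\|_{L^2}.
$$
\end{prop}

\begin{proof}
Since $m,\rho\le1$, we have $\la mt\ra^{-1/2}\le\jt^{-1/2}\jA A^{-1}$, and
$$
e^{-c\rho t}\lesssim\jA^4\big(\mathbf 1_\cE k_3+\mathbf 1_\cP k_h\big),\quad k_3=(1+\jt\xi_3^2)^{-2},\quad k_h=(1+\jt|\xi_h|^2)^{-2}.
$$
For $p=1,2$ these satisfy $\|k_3\|_{L^p(\R)}\lesssim\jt^{-1/(2p)}$ and $\|k_h\|_{L^p(\R^2)}\lesssim\jt^{-1/p}$.

(i) Let $g=\jA e^{-c\rho t}|f|$ and normalize $\|f\|_*=1$. By H\"older's inequality,
\begin{align*}
\|g\|_{L^2(\cE)}&\lesssim\jt^{-\frac14},&\|A^{-1}g\|_{L^1(\cE)}&\lesssim\jt^{-\frac12},&\|A^{-1}g\|_{L^2}&\lesssim1,\\
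\|g\|_{L^2(\cP)}&\lesssim\jt^{-\frac12},&\|g\|_{L^1(\cP)}&\lesssim\jt^{-1}.
\end{align*}
By \eqref{K}, $|\cK f|\lesssim g$ and $|\cO\cK f|\lesssim\jt^{-1/2}A^{-1}g$. Together these bound the four terms of $[\cK f]_t$.

(ii) By \eqref{K},
$$
|\cK A\cO q|\lesssim\jt^{-\frac12}\jA e^{-c\rho t}|q|,\qquad |\cO\cK A\cO q|\lesssim\jt^{-1}\jA^2A^{-1}|q|.
$$
The three $L^2$ bounds follow at once. The $L^1$ bound follows from the Cauchy--Schwarz inequality, because $A^{-1}\jA^{-4}\in L^2(\R^3)$ and $\|\jA^{-1}k_h\|_{L^2(\R^3)}\lesssim\jt^{-1/2}$.
\end{proof}

\section{Local existence and energy estimates}\label{s5}

\begin{prop}\label{loc}
There are $c,t_0>0$ such that Schwartz data with $\dv h_0=0$ and $\|U_0\|_{H^6}\le c$ generate a unique solution $U\in C^\infty([0,t_0];\mathcal S)$ of \eqref{sys}.
\end{prop}

\begin{proof}
We use the local theory \cite{Ka,VH} for composite systems
\begin{align*}
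A^0(p,q)\pp_tp+A^k(p,q)\pp_kp&=f(p,q)\na q,\\
\pp_tq-B^{kl}(p,q)\pp_k\pp_lq&=g(p,q,\na p,\na q).
\end{align*}
Here the coefficients are smooth, $A^0>0$ and $A^k$ are symmetric, the second equation is strongly parabolic, and $g(p,q,0,0)=0$. Small $H^6$ data generate a unique solution on a fixed time interval, on which all higher Sobolev regularity persists.

Take $p=(G,v)$ and $q=(\tilde b,\theta)$. When $G$ is a gradient,
$$
j=\sum_i\na\tilde b_i\times F^Te_i,\qquad \dv B=\cof F:\na\tilde b.
$$
With $\mathbf b=\beta e_3+\tilde b$, the magnetic force is $(B\cdot\na)\tilde b-\frac12\cof F\,\na|\mathbf b|^2$. None of these expressions contains derivatives of $G$. The elastic stress is the $F$-gradient, at fixed $T$, of the free energy $W-Ts$. By \eqref{hess}, the Hessian of the free energy in $F$ is positive once the null Lagrangian is removed, and it symmetrizes the equations for $p$.

Add $\nu\na\dv B$ to $\pp_tB$. The system then has the above form, with principal part $\operatorname{diag}(\nu I,\kappa)\Delta$ for $q$ at equilibrium. No symmetry of $B^{kl}$ is needed, since its small deviation from this value is absorbed by the dissipation. The constraints propagate, because $\pp_tG=\na v$ and $\pp_t\dv B=\nu\Delta\dv B$.

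Finally, the derivatives of $(p,q)$ up to any given order solve a linear system of the same type with smooth bounded coefficients. Its energy estimate with the bounded weight $(\la x\ra/\la\lambda x\ra)^k$ is uniform in $0<\lambda\le1$. Letting $\lambda\to0$ shows that the solution stays in $\mathcal S$.
\end{proof}

The following calculus inequalities are proved in Appendix \ref{a2}. We write $r=|x_h|$.

\begin{lemma}\label{calc}
Let $0\le k\le n$ and $|a|\le n$, with $n\ge1$. For smooth decaying functions,
\begin{gather}
\|f\|_k\lesssim\|f\|_0^{1-k/n}\|f\|_n^{k/n},\label{int}\\
\|fg\|_n\lesssim\|f\|_{L^\infty}\|g\|_n+\|f\|_n\|g\|_{L^\infty},\label{prod}\\
\|\Lambda^a(fg)-fg^a\|_0\lesssim\|f\|_{1,\infty}\|g\|_{n-1}+\|f\|_n\|g\|_{L^\infty}.\label{com}
\end{gather}
If $\phi$ is smooth, $\phi(0)=0$ and $\|f\|_{L^\infty}$ is small, then $\|\phi(f)\|_n\lesssim\|f\|_n$. Moreover,
\begin{equation}\label{lady}
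\|f\|_{L^2_3L^4_h}^2\lesssim\|f\|_0\|\na_hf\|_0,\qquad\|f\|_{L^2_hL^\infty_3}^2\lesssim\|f\|_0\|\pp_3f\|_0,
\end{equation}
and on each plane $x_3=\text{const}$,
\begin{equation}\label{2d}
r^{\frac12}|f|\lesssim\big\||f|_2\big\|_{L^2_h},\qquad|\pp_\varphi f|\lesssim\big\||\na f|_2\big\|_{L^2_h}.
\end{equation}
\end{lemma}

From now on $U$ is a solution on $[0,t_*]$, the supremum in $\|U\|_X$ is taken over this interval, and
$$
\eps_1:=\eps+\|U\|_X
$$
is assumed to be small. Let $S=t\pp_t+x\cdot\na$. This field does not commute with the diffusion, but the commutator is controlled by the dissipation, as in \cite{Ke}.

\begin{prop}\label{energy}
There is $c_*\ge1$ such that
\begin{gather}
\|U\|_M+\|SU\|_0\lesssim\eps\jt^\delta,\label{top}\\
|U(t,x)|_{M/2}\lesssim\eps|x|^{-4}\qquad\text{for }|x|\ge3c_*\jt.\label{far}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: the bound for $\|U\|_M$.} Write $\Lambda^a\Phi'(Z)=\Phi''(Z)Z^a+R_a$. By Lemma \ref{calc}, $\|R_a\|_0\lesssim\|Z\|_{L^\infty}\|Z\|_M$ for $|a|\le M$. Hence
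$$
E=\sum_{|a|\le M}\int\Big(\frac12|v^a|^2+\frac12\Phi''(Z)[Z^a,Z^a]+R_a\cdot Z^a\Big)dx\sim\|U\|_M^2.
$$
Apply $\Lambda^a$ to \eqref{first} and pair the equations for $G,v,h,s$ with $\Sigma^a,v^a,H^a,\theta^a$. The first two contributions cancel, and
$$
\frac{dE}{dt}=\sum_{|a|\le M}\int\Big(-D^a\cdot\mathcal F^a+\theta^aN_3^a+\frac12\pp_t(\Phi''(Z))[Z^a,Z^a]+\pp_tR_a\cdot Z^a\Big)dx.
$$
By \eqref{prod},
$$
\|\mathcal F-(\nu j,\kappa\na\theta)\|_M+\|N_3\|_M\lesssim\|U\|_{1,\infty}(\|U\|_M+\|D\|_M).
$$
By \eqref{first}, $\|\pp_tZ\|_{L^\infty}\lesssim\|U\|_{2,\infty}$ and $\|\pp_tZ\|_{M-1}\lesssim\|U\|_M+\|D\|_M$. Also
$$
\pp_tR_a=[\Lambda^a,\Phi''(Z)-\Phi''(0)]\pp_tZ-\pp_t(\Phi''(Z))Z^a,
$$
so \eqref{com} gives $\|\pp_tR_a\|_0\lesssim\|U\|_{2,\infty}(\|U\|_M+\|D\|_M)$. Altogether
$$
\frac{dE}{dt}+c\|D\|_M^2\le C\eps_1\jt^{-1}\big(E+\|D\|_M^2\big).
$$
For small $\eps_1$, Gronwall's inequality yields $\|U\|_M\lesssim\eps\jt^\delta$.

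\emph{Step 2: the far field.} The density $\mathfrak e=\frac12|v|^2+\Phi(Z)\sim|U|^2$ satisfies
$$
\pp_t\mathfrak e-\dv\big(\Sigma^Tv+H\times\sR j+\theta T^{-1}\sK\na\theta\big)=-D\cdot\mathcal F+\theta N_3\le-c|D|^2.
$$
The flux is $O(|U|^2+|U||D|)$. The weight $\psi=(1+(|x|-c_*t)_+)^{20}$ obeys $\pp_t\psi=-c_*|\na\psi|$ and $|\na\psi|\le20\psi$. By Young's inequality,
$$
\frac d{dt}\int\psi\mathfrak e\,dx+\frac c2\int\psi|D|^2dx\le(C-c_*)\int|\na\psi|\mathfrak e\,dx,
$$
with $C$ independent of $c_*$. Taking $c_*\ge C$, we get
\begin{equation}\label{wt}
\int\psi|U|^2dx+\int_0^t\|D\|_0^2d\tau\lesssim\eps^2.
\end{equation}
Let $\lambda\ge3c_*\jt$, and let $\phi$ be a smooth cutoff supported in $(\frac23,2)$ and equal to $1$ near $1$. Then $g=\phi(|x|/\lambda)U$ satisfies $\|g\|_0\lesssim\eps\lambda^{-10}$ and $\|g\|_M\lesssim\eps\lambda^\delta$. By \eqref{int}, $\|g\|_{M/2+2}\lesssim\eps\lambda^{-4}$. Sobolev's inequality gives \eqref{far}.

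\emph{Step 3: the scaling field.} We have $\pp S=(S+1)\pp$ for every first-order derivative $\pp$, and $S\Phi'(Z)=\Phi''(Z)SZ$. For
$$
E_S=\frac12\int\big(|Sv|^2+\Phi''(Z)[SZ,SZ]\big)dx\sim\|SU\|_0^2,
$$
the computation of Step 1 gives
$$
\frac{dE_S}{dt}=\int\Big(-(S+1)D\cdot S\mathcal F+S\theta\,(S+1)N_3+\frac12\pp_t(\Phi''(Z))[SZ,SZ]\Big)dx.
$$
Here
\begin{align*}
S\mathcal F&=(\nu Sj,\kappa S\na\theta)+O(|Z||SD|+|D||SZ|),\\
|(S+1)N_3|&\lesssim|D|(|SD|+|D|+|SZ|).
\end{align*}
Hence $dE_S/dt\le C\|D\|_0^2+C\eps_1\jt^{-1}E_S$. Now \eqref{wt} and Gronwall's inequality complete the proof of \eqref{top}.
\end{proof}

\section{The estimates on the nonlinear terms}\label{s6}

The aim of this section is to show that the source in \eqref{duh} is integrable in time in the norms of Proposition \ref{linest}. Throughout, $\eta=1/100$.

\begin{prop}\label{source}
For $|a|\le4$ one can write $\widehat{\cN^a}=f+A\cO q$ with
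$$
\|f(t)\|_*+\|\jA^6q(t)\|_{L^2}\lesssim\eps_1^2\jt^{-\frac98+4\eta}.
$$
\end{prop}

\subsection{Decay of higher derivatives}
By \eqref{first} and Proposition \ref{energy},
$$
\|SU\|_{M/2-1}\lesssim t\|U\|_{M/2+1}+\big\|\la x\ra|U|_{M/2}\big\|_{L^2}\lesssim\eps\jt^{1+\delta}.
$$
We interpolate, using \eqref{int}, between this bound, \eqref{top} and the low-order bounds contained in $\|U\|_X$. Since $\delta+20/(M/2-1)<\eta$, we obtain
\begin{equation}\label{lossy}
\begin{aligned}
\|U\|_{20}&\lesssim\eps_1\jt^{-\frac14+\eta},&\qquad\|\cV V\|_{20}&\lesssim\eps_1\jt^{-\frac12+\eta},\\
\|\na\cO V\|_{20}&\lesssim\eps_1\jt^{-\frac34+\eta},&\|SU\|_{20}&\lesssim\eps\jt^{\eta}.
\end{aligned}
\end{equation}
By \eqref{prod} and $\|U\|_{2,\infty}\le\eps_1\jt^{-1}$,
\begin{equation}\label{NL2}
\|(Q,N_1,N_2,N_3)\|_{18}\lesssim\eps_1^2\jt^{-\frac54+\eta}.
\end{equation}
The difference $D-(\curl b,\na\vt)$ obeys the same bound. Hence $\|D\|_{18}\lesssim\eps_1\jt^{-3/4+\eta}$ and
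\begin{equation}\label{N3}
\big\||N_3|_{12}\big\|_{L^1}\lesssim\eps_1^2\jt^{-\frac32+2\eta}.
\end{equation}

Split $U=U_w+U_*$, where $U_w=(\na w,\pp_tw,0,0)$ is the shear part. With $y=A\hat u$ we have
$$
\widehat G=iy\otimes\om,\qquad \hat h=\hat b-i\beta\big(\om_3y-(\om\cdot y)e_3\big),\qquad \hat s=\hat\vt-i\gamma\,\om\cdot y.
$$
Since $\sigma\ge|\om_h|$, and $|\om_h|\ge2^{-1/2}$ on $\cE$, it follows that
\begin{equation}\label{sym}
\begin{aligned}
|\widehat{U_*}|+|\widehat{\pp_3w}|+|\om_3||\widehat U|&\lesssim|\cV\widehat V|,\\
|\om_h|\big(|\widehat{U_*}|+|\widehat{\pp_3w}|\big)+|\om_3||\widehat{U_w}|&\lesssim|\cO\widehat V|.
\end{aligned}
\end{equation}
The same inequalities hold after applying $\Lambda^a$. By \eqref{lady} and \eqref{lossy},
\begin{equation}\label{fast}
\big\||U_*|_{12}+|\pp_3w|_{12}\big\|_{L^2_3L^4_h}\lesssim\eps_1\jt^{-\frac58+\eta}.
\end{equation}

\subsection{The shear part near the axis}
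The next lemma adapts the local energy estimates of \cite{KS,ST} to a cylinder. Let $\mathcal B_t=\{|x|\le3c_*\jt\}$.

\begin{lemma}\label{cyl}
There is $c_\flat>0$ such that, for $t\ge1$,
\begin{align}
\big\||\na U_w|_{11}\big\|_{L^2_3L^4_h(\mathcal B_t\cap\{r\le c_\flat t\})}&\lesssim\eps_1t^{-\frac34+\eta},\label{c1}\\
\big\||U_w|_{12}\big\|_{L^2_3L^4_h(\mathcal B_t)}&\lesssim\eps_1t^{-\frac12+\eta}.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be equal to $1$ on $\mathcal B_t\cap\{r\le c_\flat t\}$ and supported in $\{r\le2c_\flat t,\ |x_3|\le4c_*\jt\}$, with $|\na\chi|\lesssim t^{-1}$. Let $|a|\le12$. Since $t\pp_t=S-x_h\cdot\na_h-x_3\pp_3$,
$$
\|\chi\pp_tU_w^a\|_0\le t^{-1}\|SU_w^a\|_0+2c_\flat\|\chi\na U_w^a\|_0+C\|\pp_3U_w^a\|_0.
$$
Both $\na\pp_tw^a$ and $\pp_t^2w^a$ are components of $\pp_tU_w^a$. Integration by parts gives
$$
\|\chi\na^2w^a\|_0\le\|\chi\Delta w^a\|_0+Ct^{-1}\|\na w^a\|_0.
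$$
Therefore, with $C_1$ depending only on $c_2$,
$$
\|\chi\na U_w^a\|_0\le C_1\|\chi\pp_tU_w^a\|_0+C_1\|\Box_2w^a\|_0+Ct^{-1}\|U^a_w\|_0.
$$
Take $c_\flat=1/(4C_1)$ and absorb. The projector $\mathbb P$ is homogeneous of degree zero, so it commutes with $S$. By \eqref{wave}, \eqref{lossy}, \eqref{NL2} and \eqref{sym},
$$
\|\chi\na U_w^a\|_0\lesssim t^{-1}(\|SU\|_{12}+\|U\|_{12})+\|\na\cO V\|_{12}+\|Q\|_{13}\lesssim\eps_1t^{-\frac34+\eta}.
$$
Applying \eqref{lady} to $\chi\na U_w^a$ for $|a|\le11$, and to $\chi U_w^a$ for $|a|\le12$, gives \eqref{c1} and the part $r\le c_\flat t$ of \eqref{c2}. On $r\ge c_\flat t$ we use $\|g\|_{L^4_h}^2\le\|g\|_{L^\infty_h}\|g\|_{L^2_h}$ and \eqref{2d}. This bounds the remaining part by $Ct^{-1/4}\|U\|_{14}$.
\end{proof}

\subsection{The source of equatorial shear waves}
Let $\widetilde Q=Q-\alpha|G|^2I$, with $\alpha$ from Lemma \ref{alg}. Then $\mathbb P\dv Q=\mathbb P\dv\widetilde Q$. The gain below comes from the linear degeneracy of shear waves, which is also used in \cite{Si}.

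\begin{lemma}\label{equator}
$\big\||\dv\widetilde Q|_{11}\big\|_{L^1_3L^2_h}\lesssim\eps_1^2\jt^{-\frac98+3\eta}$.
\end{lemma}

\begin{proof}
We repeatedly use $\|fg\|_{L^1_3L^2_h}\le\|f\|_{L^2_3L^4_h}\|g\|_{L^2_3L^4_h}$. Since $|\dv\widetilde Q|_{11}\lesssim|U|_{12}^2$, the claim for $t\le1$ follows from \eqref{lady}. Let $t\ge1$. By \eqref{far}, the complement of $\mathcal B_t$ contributes $O(\eps^2t^{-6})$, so we work in $\mathcal B_t$.

With $Z_w=(\na w,0,0)$,
$$
\big|\dv\widetilde Q-\dv\widetilde Q_2(Z_w,Z_w)\big|_{11}\lesssim|U_*|_{12}\big(|U_*|_{12}+|U_w|_{12}\big)+|U|_{12}^3.
$$
By \eqref{fast}, \eqref{c2} and $\|U\|_{12,\infty}\lesssim\|U\|_{14}$, these terms contribute $O(\eps_1^2t^{-9/8+2\eta}+\eps_1^3t^{-5/4+3\eta})$. By the Leibniz rule it remains to estimate
$$
\Pi=\sum_{k=1}^3\widetilde Q_2\big(Z_w^{a},\pp_kZ_w^{a'}\big)e_k,\qquad|a|+|a'|\le11.
$$
On $r\le c_\flat t$, Lemma \ref{cyl} gives the contribution $O(\eps_1^2t^{-5/4+2\eta})$.

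On $r\ge c_\flat t$, let $n=(x_h/r,0)$ and $n^\perp=e_3\times n$, so that
$$
\na=n\pp_r+n^\perp r^{-1}\pp_\varphi+e_3\pp_3.
$$
If $\dv g=0$, then $n\cdot\pp_rg=-r^{-1}n^\perp\cdot\pp_\varphi g-\pp_3g_3$. Consequently,
$$
\operatorname{dist}\big((\na g,0,0),\mathcal S_n\big)\lesssim r^{-1}|\pp_\varphi g|+|\pp_3g|.
$$
Replace $\pp_k$ by $n_k\pp_r$ in $\Pi$, which produces the main term $\widetilde Q_2(Z_w^a,\pp_rZ_w^{a'})n$. Apply the distance bound to $g=w^a$ and to $g=\pp_lw^{a'}$, noting that $\pp_r=\sum_ln_l\pp_l$. Lemma \ref{alg}(i) then gives
$$
|\Pi|\lesssim|U_w|_{12}\Big(r^{-1}|\pp_\varphi w^a|+r^{-1}|U_w|_{12}+|\pp_3w|_{12}\Big).
$$
By \eqref{2d}, the first term contributes at most
$$
Ct^{-1}\|U_w\|_{12}\|\pp_\varphi w^a\|_{L^2_3L^\infty_h}\lesssim t^{-1}\|U\|_{13}^2\lesssim\eps_1^2t^{-\frac32+2\eta}.
$$
By \eqref{c2} and \eqref{fast}, the other two contribute $O(\eps_1^2t^{-9/8+2\eta})$.
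\end{proof}

\subsection{The source of polar pressure waves}
This subsection is needed only when there is no thermal expansion.

\begin{lemma}\label{pole}
If $\gamma=0$ and \eqref{null} holds, then $\big\||\pp_3Q_{33}|_{10}\big\|_{L^1_hL^2_3}\lesssim\eps_1^2\jt^{-\frac98+3\eta}$.
\end{lemma}

\begin{proof}
Write $Z=G_{33}Z_*+Z_\circ$. Then
\begin{equation}\label{q33}
\pp_3Q_{33}=\Phi'''(0)[Z_*,Z,\pp_3Z_\circ]+\ell(Z)\pp_3G_{33}+O(|Z|^2)\pp_3Z.
\end{equation}
We have $s=\vt$, $|\hat h|\lesssim|\cO\widehat V|$ and $\om\otimes\om-\om_3^2e_3\otimes e_3=O(|\om_h|)$. Moreover,
$$
|\om_h\cdot y_h|\le|\om_3||y_T|+|\om_h|^2|y_L|.
$$
With Lemma \ref{alg}(ii), these facts give
$$
|\om_3||\widehat{Z_\circ}|+|\widehat{\ell(Z)}|\lesssim|\cO\widehat V|,
$$
and the same holds after applying $\Lambda^a$. By \eqref{lossy}, \eqref{sym} and \eqref{lady},
\begin{align*}
\|\pp_3Z_\circ\|_{10}&\lesssim\eps_1\jt^{-\frac34+\eta},&\big\||Z|_{10}\big\|_{L^2_hL^\infty_3}&\lesssim\eps_1\jt^{-\frac38+\eta},\\
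\|\pp_3Z\|_{10}&\lesssim\eps_1\jt^{-\frac12+\eta},&\big\||\ell(Z)|_{10}\big\|_{L^2_hL^\infty_3}&\lesssim\eps_1\jt^{-\frac58+\eta}.
\end{align*}
Also $\|Z\|_{10,\infty}\lesssim\eps_1\jt^{-1/4+\eta}$. Now use $\|fg\|_{L^1_hL^2_3}\le\|f\|_{L^2_hL^\infty_3}\|g\|_0$. Up to a loss of at most $3\eta$, the three terms of \eqref{q33} decay with the exponents $\frac38+\frac34$, $\frac58+\frac12$ and $\frac14+\frac38+\frac12$. Each equals $\frac98$.
\end{proof}

\subsection{Proof of Proposition \ref{source}}
Set $f=(0,f_\cE+f_\cP,0,\widehat{N_3^a})$, where
$$
f_\cE=\mathbf 1_\cE\big(\widehat{\dv Q^a}\big)_T,\qquad
f_\cP=\begin{cases}0,&\gamma\ne0,\\ \mathbf 1_\cP\,\om_3\,\widehat{\pp_3Q^a_{33}}\;\om,&\gamma=0.\end{cases}
$$
We claim that the remainder has the form $A\cO q$ with
$$
|q|\lesssim|\widehat{Q^a}|+|\widehat{N_1^a}|+|\widehat{N_2^a}|.
$$
This is clear for the $b$- and $\vt$-components. It holds for the longitudinal part of $\widehat{\dv Q^a}$ on $\cE$, where $\sigma\ge2^{-1/2}$, and for the transverse part on $\cP$, where $|\om_3|\ge2^{-1/2}$. The longitudinal part on $\cP$ is $iA(\om\cdot\widehat{Q^a}\om)\om$. If $\gamma\ne0$, then $\sigma=1$. If $\gamma=0$, this part differs from $f_\cP$ by $O(A|\om_h||\widehat{Q^a}|)$. This proves the claim, and \eqref{NL2} bounds $q$.

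The contribution of $N_3$ to $\|f\|_*$ is bounded by \eqref{star} and \eqref{N3}. Since $|f_\cE|+|f_\cP|\lesssim A|\widehat{Q^a}|$, the first term of $\|f_\cE+f_\cP\|_*$ is bounded by \eqref{NL2}. Plancherel's theorem in $x_h$ or in $x_3$, together with Lemmas \ref{equator} and \ref{pole}, gives
$$
\|\jA^7f_\cE\|_{L^\infty_3L^2_h}+\|\jA^6f_\cP\|_{L^\infty_hL^2_3}\lesssim\eps_1^2\jt^{-\frac98+3\eta}.
$$
For the remaining term, split the integral at $|\xi_h|=\jt^{-1}$:
$$
\|A^{-1}\jA^6f_\cE\|_{L^\infty_3L^1_h}\lesssim\jt^{-2}\|Q^a\|_{L^1}+(1+\log\jt)^{\frac12}\|\jA^7f_\cE\|_{L^\infty_3L^2_h}.
$$
As $\|Q^a\|_{L^1}\lesssim\eps_1^2$, the proof is complete.\qed

\section{The decay estimates on $U$}\label{s7}

We prove that
\begin{equation}\label{goal}
\|U\|_X\lesssim\eps+\eps_1^2=:\eps_2,
\end{equation}
and then deduce Theorem \ref{th1}. The top-order part of \eqref{goal} is \eqref{top}.

\subsection{The estimates on $[\widehat{V^a}]_t$}
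Since $\frac98-4\eta>1$,
$$
\int_0^t\la t-\tau\ra^{-p}\la\tau\ra^{-\frac98+4\eta}d\tau\lesssim\jt^{-p}\qquad\text{for }0\le p\le1.
$$
For $|a|\le4$ we have $|\widehat{V^a}(0)|\lesssim\eps\jA^{-8}$. Thus \eqref{duh}, \eqref{star} and Propositions \ref{linest} and \ref{source} give
\begin{equation}\label{sharp}
\big[\cK(t)\widehat{V^a}(0)\big]_t\lesssim\eps,\qquad\big[\widehat{V^a}(t)-\cK(t)\widehat{V^a}(0)\big]_t\lesssim\eps_1^2,\qquad|a|\le4.
\end{equation}

\subsection{The estimates in $L^\infty$}
Let $|a|\le2$. We show that $|U^a(t,x)|\lesssim\eps_2\jt^{-1}$. By Proposition \ref{energy} we may assume $t\ge1$ and $x\in\mathcal B_t$. By \eqref{sym} and \eqref{sharp},
$$
\|U_*^a\|_{L^\infty}\lesssim\|\cV\widehat{V^a}\|_{L^1}\lesssim\eps_2t^{-1}.
$$
For $U_w^a$ we distinguish two cases.

\smallskip\noindent\textbf{Case 1:} $r\ge c_2t/2$. By \eqref{2d}, \eqref{lady}, \eqref{sym} and \eqref{sharp},
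$$
|U_w^a|^2\lesssim t^{-1}\|U_w\|_4\|\pp_3U_w\|_4\lesssim\eps_2^2\,t^{-1-\frac14-\frac34}.
$$

\smallskip\noindent\textbf{Case 2:} $r\le c_2t/2$. The components of $U_w^a$ are linear combinations of the components of $\pp_tw^a\pm ic_2|\na|w^a$ and of their Riesz transforms. Let $g$ be one of these functions. By \eqref{wave},
$$
(\pp_t\mp ic_2A)\hat g=f,\qquad A^{-1}|f|\lesssim|\widehat{b^a}|+|\widehat{Q^a}|.
$$
Let $\mu=1/20$ and $\zeta=\mathbf 1_\cE\,\phi(t^\mu\xi_3)$, where $\phi$ is smooth, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

Consider first $(1-\zeta)\hat g$. Its norm in $L^1(\cP)$ is $O(\eps_2t^{-1})$ by \eqref{sharp}. On $\cE\cap\{|\xi_3|\ge t^{-\mu}\}$, \eqref{K} gives $|\cK(\tau)|\lesssim t^{3\mu}\jA^3\la\tau\ra^{-3/2}$. By \eqref{duh} and \eqref{NL2}, the $L^1$ norm of $\hat g$ on this set is at most a constant times
$$
t^{3\mu}\Big(t^{-\frac32}\|U_0\|_7+\int_0^t\la t-\tau\ra^{-\frac32}\|\cN(\tau)\|_7\,d\tau\Big)\lesssim\eps_2t^{3\mu-\frac54+\eta}\le\eps_2t^{-1}.
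$$

For $\zeta\hat g$ we integrate along the rays $\xi=A\om$, on which $\mathbf 1_\cE$ is constant. Since $\widehat{Sg}=(t\pp_t-A\pp_A-3)\hat g$,
$$
\pp_A\hat g=\pm ic_2t\hat g+A^{-1}\big(tf-3\hat g-\widehat{Sg}\big).
$$
Therefore
$$
\pp_A\big(e^{ix\cdot\xi}A^2\zeta\hat g\big)=i(x_h\cdot\om_h\pm c_2t)\,e^{ix\cdot\xi}A^2\zeta\hat g+A^2\mathcal R,
$$
where
$$
|\mathcal R|\lesssim|x_3||\om_3\hat g|+tA^{-1}|f|+A^{-1}\mathbf 1_{|\xi_3|\le2t^{-\mu}}\big(|\hat g|+|\widehat{Sg}|\big).
$$
The factor $x_h\cdot\om_h\pm c_2t$ does not depend on $A$ and has modulus at least $c_2t/2$. Divide by it, and integrate over $A\in(0,\infty)$ and $\om\in S^2$. There are no boundary terms. Using $|x_3|\lesssim t$, we find
$$
\Big|\int e^{ix\cdot\xi}\zeta\hat g\,d\xi\Big|\lesssim\frac{\|\mathcal R\|_{L^1}}t\lesssim\|\cO\widehat{V^a}\|_{L^1}+\|Q\|_4+t^{-1-\frac\mu3}\big(\|U\|_3+\|SU\|_3\big).
$$
In the last term we used
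$$
\int_{|\xi_3|\le\lambda}A^{-2}\jA^{-2}d\xi\lesssim\lambda\log(2+\lambda^{-1})\lesssim\lambda^{\frac23},\qquad0<\lambda\le2.
$$
Since $\mu/3>\eta$, the bounds \eqref{sharp}, \eqref{NL2} and \eqref{lossy} show that the integral is $O(\eps_2t^{-1})$. This proves \eqref{goal}.

\subsection{Proof of Theorem \ref{th1}}
The norm $\|U\|_X$ over $[0,t_*]$ is continuous in $t_*$ and is $O(\eps)$ at $t_*=0$. By \eqref{goal}, for small $\eps$ it remains $O(\eps)$ as long as the solution exists. Then $\|U\|_{H^6}\lesssim\eps$ by \eqref{lossy}, and Proposition \ref{loc} extends the solution uniquely to all $t\ge0$. The stated rates follow from the definition of $X$, from \eqref{sym}, and from
$$
\|D\|_0\lesssim\|\na\cO V\|_0+\|U\|_{L^\infty}\|U\|_1.
$$

It remains to prove the lower bound. In this paragraph the constants may depend on the fixed data. For the linear solution $\cK(t)\widehat V(0)$ put $g_\pm=\pp_t\hat w\pm ic_2A\hat w$. By assumption there are a sign and a small ball, centred at a nonzero point of $\{\xi_3=0\}$, on which $|g_\pm(0)|\ge c\eps$. On this ball $(\pp_t\mp ic_2A)g_\pm=i\beta\xi_3\hat b$, and $|\hat b(t)|\lesssim\eps\jt^{-1/2}$ by \eqref{K}. Hence
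$$
|g_\pm(t)|\ge c\eps-C\eps|\xi_3|\jt^{\frac12}\ge c\eps/2\qquad\text{for }|\xi_3|\le c'\jt^{-\frac12}.
$$
So the linear solution has $L^2$ norm at least $c''\eps\jt^{-1/4}$. By \eqref{sharp}, the nonlinear correction is $O(\eps^2\jt^{-1/4})$. This completes the proof.\qed

\appendix
\section{}

\subsection{Proof of Lemma \ref{nik}}\label{a1}
The solutions form a translation-invariant space of entire functions of dimension $n$. Let $f_1,\dots,f_n$ be a basis that is orthonormal in $L^2(0,t)$. Since $\int_0^t\sum_i|f_i|^2=n$, there is $\tau_0\in[0,t]$ with $\sum_i|f_i(\tau_0)|^2\le n/t$. By the Cauchy--Schwarz inequality, every solution $g$ satisfies
$$
|g(\tau_0)|^2\le\frac nt\int_0^t|g|^2d\tau.
$$
Take $g=f(\cdot+t-\tau_0)$, and note that $[t-\tau_0,2t-\tau_0]\subset[0,2t]$.\qed

\subsection{Proof of Lemma \ref{calc}}\label{a2}
The operator $\Omega$ differs from $\pp_\varphi$ by a constant matrix, and $\pp_1,\pp_2,\pp_3,\pp_\varphi$ span a Lie algebra. So we may work with real scalar functions and with words in these fields in any order. Each field $\Gamma$ is divergence free. For $p\ge2$ this gives
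$$
\int|\Gamma f|^pdx=-(p-1)\int f\,|\Gamma f|^{p-2}\,\Gamma^2f\,dx,
$$
and hence $\|\Gamma f\|_{L^p}^2\lesssim\|f\|_{L^{p_1}}\|\Gamma^2f\|_{L^{p_2}}$ when $2/p=1/p_1+1/p_2$.

Both sequences $\lambda_k=\|f\|_k$ and $\lambda_k=\||f|_k\|_{L^{2n/k}}$ therefore satisfy $\lambda_k^2\lesssim\lambda_{k-1}\lambda_{k+1}$ for $0<k<n$. This yields \eqref{int} and
$$
\big\||f|_k\big\|_{L^{2n/k}}\lesssim\|f\|_{L^\infty}^{1-k/n}\|f\|_n^{k/n}.
$$
The product and composition bounds follow from the Leibniz and chain rules and H\"older's inequality. Every term of the commutator in \eqref{com} has the form $(\Lambda^{a'}\Gamma f)(\Lambda^{a''}g)$ with $|a'|+|a''|\le n-1$. It is estimated in the same way, with $\Gamma f$ and $n-1$ in place of $f$ and $n$.

The bounds \eqref{lady} are Ladyzhenskaya's inequality in $x_h$ and Agmon's inequality in $x_3$, integrated in the remaining variables. For \eqref{2d}, note that for $k=0,1$,
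$$
r^k\int_0^{2\pi}|g(r,\varphi)|^2d\varphi\le2\int_{\R^2}|x_h|^{k-1}|g||\pp_rg|\,dx_h.
$$
Take $k=1$ and $g=f,\pp_\varphi f$. Sobolev's inequality on the circle gives the first bound. Take $k=0$ and $g=\pp_\varphi f,\pp_\varphi^2f$, for which $r^{-1}|g|+|\pp_rg|\lesssim|\na f|_2$. This gives the second.\qed

\begin{thebibliography}{99}

\bibitem{Ag} R. Agemi, Global existence of nonlinear elastic waves, {\it Invent. Math. \bf 142} (2000), 225--250.

\bibitem{AD} E. Andreou and G. Dassios, Dissipation of energy for magnetoelastic waves in a conductive medium, {\it Quart. Appl. Math. \bf 55} (1997), 23--39.

\bibitem{BZ} K. Beauchard and E. Zuazua, Large time asymptotics for partially dissipative hyperbolic systems, {\it Arch. Ration. Mech. Anal. \bf 199} (2011), 177--227.

\bibitem{BE} P. Borwein and T. Erd\'elyi, Nikolskii-type inequalities for shift invariant function spaces, {\it Proc. Amer. Math. Soc. \bf 134} (2006), 3243--3246.

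\bibitem{Bo} O. M. Botsenyuk, On the solvability of an initial-boundary value problem for a system of semilinear equations of magnetoelasticity, {\it Ukrainian Math. J. \bf 44} (1992), 1080--1084.

\bibitem{EM} A. C. Eringen and G. A. Maugin, {\it Electrodynamics of Continua I, II}, Springer, New York, 1990.

\bibitem{HHJZ} X. Hao, J. Huang, N. Jiang and L. Zhao, Asymptotic behavior of 3-D evolutionary model of magnetoelasticity for small data, arXiv:2402.11587.

\bibitem{HZ} X. Hu and W. Zhao, Global existence for the compressible viscoelastic system with zero shear viscosity in three dimensions, {\it J. Differential Equations \bf 268} (2020), 1658--1685.

\bibitem{Jo} F. John, Formation of singularities in elastic waves, {\it Lecture Notes in Physics \bf 195}, Springer, 1984, 194--210.

\bibitem{Ka} S. Kawashima, Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics, Ph.D. thesis, Kyoto University, 1983.

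\bibitem{Ke} P. Kessenich, Global existence with small initial data for three-dimensional incompressible isotropic viscoelastic materials, arXiv:0903.2824.

\bibitem{KS} S. Klainerman and T. C. Sideris, On almost global existence for nonrelativistic wave equations in 3D, {\it Comm. Pure Appl. Math. \bf 49} (1996), 307--321.

\bibitem{Kn} L. Knopoff, The interaction between elastic wave motions and a magnetic field in electrical conductors, {\it J. Geophys. Res. \bf 60} (1955), 441--456.

\bibitem{MR} J. E. Mu\~noz Rivera and R. Racke, Magneto-thermo-elasticity---large-time behavior for linear systems, {\it Adv. Differential Equations \bf 6} (2001), 359--384.

\bibitem{Ol} J. C. Oliveira, Asymptotic stability and regularity of solutions for a magnetoelastic system in bounded domains, arXiv:1301.1317.

\bibitem{PZ} G. Perla Menzala and E. Zuazua, Energy decay of magnetoelastic waves in a bounded conductive medium, {\it Asymptot. Anal. \bf 18} (1998), 349--362.

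\bibitem{PR} G. Ponce and R. Racke, Global existence of small solutions to the initial value problem for nonlinear thermoelasticity, {\it J. Differential Equations \bf 87} (1990), 70--83.

\bibitem{Ra} R. Racke, On the Cauchy problem in nonlinear 3-d thermoelasticity, {\it Math. Z. \bf 203} (1990), 649--682.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, {\it Hokkaido Math. J. \bf 14} (1985), 249--275.

\bibitem{Si} T. C. Sideris, Nonresonance and global existence of prestressed nonlinear elastic waves, {\it Ann. of Math. \bf 151} (2000), 849--874.

\bibitem{ST} T. C. Sideris and B. Thomases, Local energy decay for solutions of multi-dimensional isotropic symmetric hyperbolic systems, {\it J. Hyperbolic Differ. Equ. \bf 3} (2006), 673--690.

\bibitem{VH} A. I. Vol'pert and S. I. Hudjaev, On the Cauchy problem for composite systems of nonlinear differential equations, {\it Math. USSR-Sb. \bf 16} (1972), 517--544.

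\bibitem{WW} J. Wu and Y. Wu, Global small solutions to the compressible 2D magnetohydrodynamic system without magnetic diffusion, {\it Adv. Math. \bf 310} (2017), 759--888.

\bibitem{XZ} Y. Xu and Y. Zhou, The global solutions to nonlinear thermoelastic systems under a null condition, arXiv:2611.27629.

\end{thebibliography}
\end{document}
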